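\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Wb}{\overline{W}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dgm}{Dgm}

\title{\Large The Limit Shape of Topological Noise\\ and the Bias of Persistence Landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \v Cech persistence diagram of a random sample from a closed manifold contains a cloud of short bars, known as topological noise. We show that, after rescaling, this cloud fills a deterministic region, which we compute explicitly in every dimension. The curve that bounds the region is also the threshold below which no statistical test can detect a topological feature. As consequences, we obtain the sharp constant for the bottleneck convergence of persistence diagrams, and the exact first-order bias of the mean landscape under subsampling, which answers in this setting a question of Chazal, Fasy, Lecci, Rinaldo and Wasserman. The proof rests on a sharp geometric inequality: among all sets linked with a cycle at a given distance, the round sphere has the smallest neighborhood of every radius.
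\end{abstract}

\section{Introduction}

A point cloud sampled from a shape carries information about the topology of that shape, and persistent homology \citep{ELZ} is the standard way to extract it. One grows balls around the points and records, for each cycle, the radius $r$ at which it is born and the radius $s$ at which it dies. The resulting bars $(r,s)$ form the persistence diagram. Some bars reflect the shape. The others are created by gaps in the sample, and telling the two kinds apart is a basic statistical problem of Topological Data Analysis.

\citet{source} developed inference for the persistence landscapes of \citet{Bubenik}. One of their aims was to handle datasets whose landscape $\lambda$ is too expensive to compute. They proposed averaging the landscapes of $n$ subsamples of size $m$, and constructed confidence bands for the mean $\mu$ of these landscapes. To say anything about $\lambda$ one must also know the bias $\mu-\lambda$, and they left this problem open. We address it together with a second question, on which it turns out to depend.

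\medskip
{\bf Question 1:} How far is $\mu$ from $\lambda$, and can the difference be estimated?

{\bf Question 2:} Exactly which bars can be produced by sampling noise?
\medskip

The available answers go through the stability theorem, which bounds the error in a diagram by the Hausdorff distance from the sample to the shape. For $m$ points in intrinsic dimension $d$, this gives a bound of order $(\log m/m)^{1/d}$ for the diagram \citep{CGLM} and for the bias \citep{subsampling}. It also leads to the rule of \citet{Fasy}, which treats a whole strip along the diagonal as noise. On manifolds, the endpoints of bars that lie away from zero converge faster \citep{ACD}, so the leading error is located at small radii.

Sharp results are known for particular parts of the noise. Degrees $0$ and $d$ reduce to the longest edge of the minimal spanning tree \citep{Penrose} and to the largest empty ball \citep{Janson}. The radius at which the last spurious cycle disappears was found by \citet{Bobrowski}. Poisson approximations for long bars have been obtained in sparse or planar settings \citep{CH,HLO}. The largest ratio $s/r$, a different extremal statistic, is studied by \citet{BKS} and \citet{BS26}. To our knowledge, the region occupied by the noise has not been determined, and in degrees $1,\dots,d-2$ even the leading constant for the longest bar was unknown. The difficulty is that, in these degrees, a round hole in the sample does not create a long bar. One has to find the hole of least volume that does.

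The paper makes the following contributions.
\begin{enumerate}
\item We find the limit shape of the noise, and the growth exponent of the number of bars in each part of it. We show that its bounding curve is a detection threshold for all tests, whether or not they use persistent homology.
\item We compute $\mu-\lambda$ to first order, uniformly over all levels of the landscape, and we estimate it from the data. We also obtain the sharp constant in the bottleneck convergence of diagrams.
\item We solve the underlying extremal problem, by extending Gehring's link inequality from the volume of a cycle to the volumes of all its neighborhoods.
\end{enumerate}
All proofs are given in the appendices.

\section{Diagrams, Landscapes and the Sampling Model}

Throughout, $M\subset\R^D$ is a compact connected $C^2$ submanifold without boundary, of dimension $d\ge2$ and reach $\tau>0$. Homology has coefficients in an arbitrary field. We fix a degree $1\le k\le d-1$ and put
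\[
j=d-k-1,\qquad \beta=\dim H_k(M).
\]
We write $B$ for the closed unit ball of $\R^d$, $\omega$ for its volume, and $S^j$ for the unit sphere of the first factor of $\R^d=\R^{j+1}\times\R^k$. Sums of sets are Minkowski sums.

For a nonempty compact $X\subset\R^D$, let $\Dgm(X)$ be the degree $k$ persistence diagram of the offsets $X^r=\{z:\dist(z,X)<r\}$. When $X$ is finite this is the diagram of the \v Cech filtration. The landscape $\lambda_X(i,t)$ is the $i$th largest of the numbers $\min(t-r,s-t)_+$ over $(r,s)\in\Dgm(X)$, and is zero if there are fewer than $i$ bars. The norm $\|\cdot\|$ is the supremum over all $i\ge1$ and $t\ge0$. The bottleneck and Hausdorff distances are denoted by $d_B$ and $d_H$.

The offset $M^r$ deformation retracts onto $M$ for $r\le\tau$. Hence $\Dgm(M)$ has $\beta$ bars $(0,s)$ with $s\ge\tau$, and its other bars are born at $\tau$ or later. For $X\subset M$, we call the bars of $\Dgm(X)$ that die before $\tau/2$ the \emph{noise}, and denote them by $\Dgm_{\rm noise}(X)$.

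Let $P$ be a distribution on $M$ with a continuous density $f$ whose minimum $f_0$ is positive. Let $X_m$ consist of $m$ independent points from $P$. The natural unit of length is
\[
\rho=\rho_m=\Bigl(\frac{\log m}{m\,\omega f_0}\Bigr)^{1/d},
\]
since $d_H(X_m,M)/\rho\to1$ in probability (Lemma \ref{lem:prob}). Limits are taken as $m\to\infty$, and ``with high probability'' means with probability tending to one.

\section{The Limit Shape of the Noise}

For $0\le r\le s$, define
\begin{equation}\label{eq:W}
H(r,s)=\sqrt{s^2-r^2}\;S^{j}+sB,\qquad W(r,s)=\frac{\vol H(r,s)}{\omega}.
\end{equation}
For loops in a three-dimensional manifold, $H(r,s)$ is a solid torus so thick that its central opening has closed. The function $W$ is continuous and homogeneous of degree $d$, and $W(s,s)=s^d$. Slicing $H(r,s)$ parallel to $\R^{j+1}$ shows that $W$ is strictly decreasing in $r$ and strictly increasing in $s$. We also put
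\[
\Wb(r,s)=\begin{cases}W(r,s)&k\le d-2,\\ s^d&k=d-1,\end{cases}
\qquad
\cS=\{(r,s):W(r,s)\le1\}\cup\{(0,s):\Wb(0,s)\le1\}.
\]
The second part of $\cS$ matters only for $k=d-1$, where it adds a spike along the vertical axis. Let $\Delta$ be the diagonal.

\begin{theorem}[Limit Shape]\label{th:shape}
The Hausdorff distance between $\rho^{-1}\Dgm_{\rm noise}(X_m)\cup\Delta$ and $\cS\cup\Delta$ tends to zero in probability.
\end{theorem}

We can also say how densely each part of $\cS$ is filled. Let $\cN(q,r,s)$ be the number of noise bars of $X_m$ that are born in $[q\rho,r\rho)$ and die at $s\rho$ or later. We say that a count $\cN$ has \emph{exponent} $\gamma$ if, for every $\varepsilon>0$, with high probability
$\lfloor m^{\gamma-\varepsilon}\rfloor\le\cN\le m^{\gamma+\varepsilon}$.
A count with a negative exponent is therefore zero with high probability.

\begin{theorem}[Number of Bars]\label{th:count}
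Let $0<q<r<s$. Then $\cN(q,r,s)$ has exponent $1-W(r,s)$, and $\cN(0,r,s)$ has exponent $1-\Wb(r,s)$.
\end{theorem}

A true feature lying inside $\cS$ is hidden among the noise bars. One might hope to find it by some other method. The next result shows that this is impossible in the worst case.

\begin{theorem}[Detection Boundary]\label{th:test}
Fix $0<q<r<s$. Let $\mathcal K_m$ be the family of compact sets $K\subset M$ with $P(K)>0$ whose diagram has a bar born in $[q\rho,r\rho)$ and dying in $[s\rho,\tau/2)$. Given $m$ independent observations, consider testing $P$ against $\{P(\cdot\mid K):K\in\mathcal K_m\}$. The infimum over all tests of the type I error plus the largest type II error tends to $0$ if $W(r,s)>1$, and to $1$ if $W(r,s)<1$.
\end{theorem}

\section{The Bias of the Mean Landscape}

Let $\Lambda$ be the first landscape of the limit shape:
\[
\Lambda(t)=\sup_{(r,s)\in\cS}\min(t-r,s-t)_+=\max\{u\in[0,t]:\Wb(t-u,t+u)\le1\},
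\]
with $\max\emptyset=0$. This function is one-Lipschitz and vanishes for $t\ge1$. Its maximum, computed in Appendix \ref{app:main}, is
\begin{equation}\label{eq:kappa}
\kappa=\frac14\left(\frac{\Gamma(d)\,\Gamma(\frac{d-k}2)}{\Gamma(d-\frac k2)\,\Gamma(\frac d2)}\right)^{1/d}\quad\text{if }k\le d-2,
\qquad \kappa=\frac12\quad\text{if }k=d-1.
\end{equation}
Put $c_i=(1-\log i/\log m)_+^{1/d}$ and
\begin{equation}\label{eq:bias}
\cB_m(i,t)=\mathbf 1\{i>\beta\}\;c_i\rho\;\Lambda\Bigl(\frac{t}{c_i\rho}\Bigr),
\end{equation}
which is read as zero when $c_i=0$.

\begin{theorem}[Sharp Convergence of Landscapes and Diagrams]\label{th:land}
We have
\[
\E\,\|\lambda_{X_m}-\lambda_M-\cB_m\|=o(\rho),
\qquad
\E\,\bigl|d_B(\Dgm(X_m),\Dgm(M))-\kappa\rho\bigr|=o(\rho).
\]
\end{theorem}

We now return to subsampling. Let the dataset consist of $N$ independent points from $P$, with landscape $\lambda$. Draw $n$ subsamples, each a uniformly random subset of size $m$. Let $\lambda_1,\dots,\lambda_n$ be their landscapes, $\overline\lambda_n$ their average, and $\mu$ the mean of $\lambda_1$ given the dataset.

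The function $\cB_m$ depends on $M$ and $P$ only through $d$, $\rho$ and $\beta$. We take $d$ as known. Let $\widehat\rho$ be the Hausdorff distance between the first subsample and the dataset, and let
\[
\widehat\beta=\#\{i:\overline\lambda_n(i,2\widehat\rho)>\widehat\rho\}.
\]
Define $\widehat\cB$ by substituting $\widehat\rho$ and $\widehat\beta$ into \eqref{eq:bias}. This takes one pass through the dataset and no further computation of homology.

\begin{theorem}[Bias of Subsampling]\label{th:bias}
Let $m\to\infty$ and $N/m\to\infty$, and let $n=n(m)\ge1$ be arbitrary.
\begin{itemize}
\item[(i)] $\E\|\mu-\lambda-\cB_m\|=o(\rho)$. In particular, $\|\mu-\lambda\|/\rho\to\kappa$ in probability.
\item[(ii)] $\|\overline\lambda_n-\widehat\cB-\lambda\|=o_P(\rho)$.
\item[(iii)] The probability that the band $\overline\lambda_n\pm c\widehat\rho$ contains $\lambda$ at all levels tends to $1$ if $c>\kappa$, and to $0$ if $c<\kappa$.
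\item[(iv)] Fix $i>\beta$ and $\alpha\in(0,1)$. The uniform $(1-\alpha)$ multiplier bootstrap band for $\mu(i,\cdot)$ of \citet{source} contains $\lambda(i,\cdot)$ with probability tending to $0$.
\end{itemize}
\end{theorem}

{\bf Remarks:} Since $1/4\le\kappa\le1/2$, the stability theorem overstates the error by a factor between $2$ and $4$. Part (iv) does not conflict with the validity of the bootstrap band for $\mu$. It says that the bias dominates the fluctuations, whatever the number of subsamples.

\section{The Tube Inequality}

The upper bounds above come from the following statement, which involves no randomness. We say that a singular $k$-cycle in $\R^d\setminus A$ \emph{links} the compact set $A$ if it does not bound in $(\R^d\cup\{\infty\})\setminus A$. The kernel of the map
\begin{equation}\label{eq:infty}
H_k(\R^d\setminus A)\longrightarrow H_k((\R^d\cup\{\infty\})\setminus A)
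\end{equation}
is zero for $k\le d-2$, and is spanned by a large sphere for $k=d-1$.

\begin{theorem}[Tube Inequality]\label{th:tube}
Let $A\subset\R^d$ be compact and let $a>0$. Suppose that $A$ is linked by a $k$-cycle, with coefficients in any field, whose support is at distance at least $a$ from $A$. Then
\[
\vol(A+tB)\ \ge\ \vol(aS^{d-k-1}+tB)\qquad\text{for every }t>0 .
\]
\end{theorem}

{\bf Remarks:} Equality holds for $A=aS^{d-k-1}$. If $A$ is a smooth manifold of dimension $d-k-1$, letting $t\to0$ shows that its volume is at least that of $aS^{d-k-1}$. This is Gehring's link inequality \citep{Gage,BombieriSimon}. Our application needs the range $t\ge a$, where the tube overlaps itself and its volume is not controlled by the volume of $A$.

The proof adapts the method of Gromov's waist theorem \citep{Gromov,Memarian,KV}. We find a point of the linking cycle and cut space into thin convex cones with that apex, so that the central ray of every cone hits $A$. The estimate inside a thin cone is Gromov's. The use of Steenrod operations to carry a cohomology class through successive cuts follows \citet{Guth}, and the cuts into a prime number of pieces follow \citet{KHA}.

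\section{Examples}

In both examples we write $a=\sqrt{s^2-r^2}$.

\subsection{Loops on a surface}
For $d=2$ and $k=1$, the set $H(r,s)$ is a union of two discs, and
\[
W(r,s)=\frac2\pi\Bigl[s^2\Bigl(\pi-\arcsin\frac rs\Bigr)+ar\Bigr].
\]
The curve $W=1$ runs from $(0,1/\sqrt2)$ to $(1,1)$, and the spike continues along the vertical axis up to $(0,1)$. Bars in the spike come from a single empty disc. A bar born at a radius comparable to $\rho$ needs two nearby empty discs. Here $\Lambda(t)=\min(t,1-t)_+$. On a torus, for instance, the bias of the first two landscapes is $o(\rho)$, while the bias of the third is to first order a triangle of base $\rho$ and height $\rho/2$.

\subsection{Loops in a three-manifold}
For $d=3$ and $k=1$,
\[
W(r,s)=\frac32\Bigl[as^2\Bigl(\pi-\arcsin\frac rs\Bigr)+rs^2-\frac{r^3}3\Bigr].
\]
There is no spike. The length of the longest noise bar is determined by the horn torus $H(0,s)$, whose volume is $2\pi^2s^3$. Thus $\kappa=(12\pi)^{-1/3}\approx0.298$, and
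\[
d_B(\Dgm(X_m),\Dgm(M))=(1+o_P(1))\Bigl(\frac{\log m}{16\pi^2f_0\,m}\Bigr)^{1/3}.
\]

\section{Discussion}

At the scale of the covering radius, the noise in a \v Cech diagram is described by one function $W$, which depends only on the dimension and the degree. This function also determines the bias of subsampled landscapes and the limit of detection.

Several problems remain. Our proofs use unions of balls, and do not cover the Vietoris--Rips filtration or supports with boundary. We have not determined the fluctuations around the limit shape, or the equality cases in Theorem \ref{th:tube}. Finally, for the first $\beta$ levels of the landscape we show only that the bias is $o(\rho)$. Its exact size involves the birth times of the classes of $M$. This is the problem of homological percolation \citep{BS22}, where sharpness of the thresholds is open in general \citep{Gorski}.

\appendix

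\section{Results from the Literature}

\begin{theorem}[Stability; \citealp{CSGO,Bubenik}]\label{th:stab}
The sublevel filtration of the distance to a compact set, taken on $\R^D$ or on $M$, has q-tame homology. The diagrams of $\varepsilon$-interleaved q-tame modules are at bottleneck distance at most $\varepsilon$. The uniform distance between two landscapes is at most the bottleneck distance between their diagrams. In particular, $\|\lambda_X-\lambda_Y\|\le d_B(\Dgm(X),\Dgm(Y))\le d_H(X,Y)$.
\end{theorem}

\begin{theorem}[Reach; Theorems 4.8 and 4.18 in \citealp{Federer}]\label{th:reach}
For $r<\tau$, the nearest point projection $M^r\to M$ is $\tau/(\tau-r)$-Lipschitz. For $x,y\in M$, we have $\dist(x-y,T_yM)\le|x-y|^2/(2\tau)$.
\end{theorem}

\begin{theorem}[Concave measures; \citealp{Borell74,Borell75}]\label{th:borell}
Let the probability measure $\nu$ be a weak limit of uniform distributions on convex bodies in $\R^d$. Then the support of $\nu$ is convex. If the support has dimension $1\le l<d$, then $\nu$ has a density $g^{d-l}$ with respect to Lebesgue measure on its affine hull, where $g\ge0$ is concave on the support.
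\end{theorem}

In the next two statements $p$ is a prime, $G=\mathbb Z/p$, and cohomology has coefficients in $\F_p$. We write $BG=S^\infty/G$, and $w_i$ for a generator of the one-dimensional space $H^i(BG)$.

\begin{theorem}[Steenrod's construction; Section 4.L in \citealp{Hatcher}]\label{th:steenrod}
Let $Z=K(\F_p,k)$, with base point $*$ and fundamental class $\iota$. Let $G$ permute the factors of the smash power $Z^{\wedge p}$ cyclically, and let $\widetilde Z$ be $S^\infty\times_GZ^{\wedge p}$ with $BG\times\{*\}$ collapsed to a point. There is a class in $H^{pk}(\widetilde Z)$ whose pullback under the diagonal map $BG\times Z\to\widetilde Z$ is $\sum_{i\ge0}w_{(p-1)k-i}\times\theta_i$, where $\theta_i\in H^{k+i}(Z)$ and $\theta_0$ is a nonzero multiple of $\iota$.
\end{theorem}

\begin{theorem}[Configuration spaces; \citealp{CL,BLZ}]\label{th:conf}
Let $e\in H^{p-1}(BG)$ be the mod $p$ Euler class of the representation $\R^p_0=\{x\in\R^p:\sum x_i=0\}$. Let $\mathrm{Conf}_p(\R^l)$ be the space of $p$-tuples of distinct points of $\R^l$, on which $G$ acts by cyclic permutation. Then $e^{l-1}$ pulls back to a nonzero class on $\mathrm{Conf}_p(\R^l)/G$.
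\end{theorem}

\section{Technical Tools}

\subsection{Partitions into thin cones}

In this subsection $1\le k\le d-2$. A singular cohomology class with field coefficients is zero if and only if it pulls back to zero under every map from a finite complex. By Theorem \ref{th:conf}, we can therefore fix a compact $G$-invariant polyhedron $\Omega\subset\mathrm{Conf}_p(\R^{k+2})$ such that $e^{k+1}\ne0$ on $\Omega/G$.

\begin{lemma}\label{lem:BU}
Let $Q$ be a finite complex with trivial $G$-action, let $\alpha\in H^k(Q)$, and let $\zeta:Q\times\Omega\to\R^p_0$ be continuous and equivariant. Suppose that $\alpha$ pulls back to zero on an open set $O\subset Q\times\Omega$ whose $G$-translates cover $\{\zeta=0\}$. Then $\alpha=0$.
\end{lemma}

\begin{proof}
Triangulate $E=Q\times\Omega$ equivariantly, so finely that each simplex lies in $\{\zeta\ne0\}$ or in a translate of $O$. Let $E_0$ and $E_1$ be the unions of the closed simplices contained in $\{\zeta\ne0\}$ and in $O$, respectively. Then $E=E_0\cup GE_1$. The class $e$ vanishes on $E_0/G$, because $\zeta$ gives a nowhere zero section there.

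Represent $\alpha$ by a map $Q\to Z$. Its composite with the projection $E\to Q$ is null-homotopic on $E_1$. By homotopy extension, the composite is homotopic to a map $F:E\to Z$ that sends $E_1$ to $*$. Take an equivariant map $c:\Omega\to S^\infty$, regarded as a map on $E$, and let $\sigma$ be the generator of $G$. Then
\[
z\longmapsto\bigl[c(z),\ F(z)\wedge F(\sigma z)\wedge\dots\wedge F(\sigma^{p-1}z)\bigr]
\]
defines a map $E/G\to\widetilde Z$ that is constant on $GE_1/G$. It is homotopic to the composite $(\Omega/G)\times Q\to BG\times Z\to\widetilde Z$. By Theorem \ref{th:steenrod}, there is thus a class $\xi$ on $(\Omega/G)\times Q$ that vanishes on $GE_1/G$, and whose K\"unneth component in $H^{(p-1)k}(\Omega/G)\otimes H^k(Q)$ is a nonzero multiple of $e^k\otimes\alpha$.

The classes $e$ and $\xi$ vanish on two subcomplexes that cover $E/G$, so $e\smile\xi=0$. Hence $e^{k+1}\otimes\alpha=0$, and $\alpha=0$.
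\end{proof}

A \emph{sector} is a set $K=C_K\cap B$, where $C_K\subset\R^d$ is a closed convex cone with apex $0$ and nonempty interior. Let $\cC$ be the space of sectors with the Hausdorff metric. A sector is \emph{$\eta$-thin} if its projection onto every coordinate subspace of dimension $k+2$ has $(k+2)$-dimensional volume at most $\eta$.

\begin{lemma}[Partition]\label{lem:part}
Let $\gamma$ be a $k$-cycle over $\F_p$ that links a compact set $A$. Let $u:\cC\to\partial B$ be continuous and let $\eta>0$. There are a point $y$ in the support of $\gamma$ and a finite partition of $B$, up to null sets, into $\eta$-thin sectors $K$, such that every ray $y+\R_+u(K)$ meets $A$.
\end{lemma}

\begin{proof}
Let $Y=\R^d\setminus A$, and choose $\alpha\in H^k(Y)$ with $\alpha(\gamma)\ne0$. Let $L_1,L_2,\dots$ run periodically through the coordinate subspaces of dimension $k+2$, each identified with $\R^{k+2}$. At stage $i$, a point $v=(v_1,\dots,v_p)\in\Omega$, with $v_l\in L_i$, cuts a sector $K$ into the pieces
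\[
K^{v,l}=\{x\in K:\langle x,v_l\rangle\ge\langle x,v_{l'}\rangle\text{ for all }l'\},\qquad l=1,\dots,p.
\]
The volume of a piece is continuous in $(K,v)$. Where this volume is positive, the piece is a sector and depends continuously on $(K,v)$. Define subsets of $Y\times\cC$ by
\begin{align*}
J_0&=\{(y,K):\ y+\R_+u(K)\text{ meets }A\},\\
J_i&=\{(y,K):\text{ for some }v\in\Omega\text{ and all }l,\ \vol K^{v,l}=\tfrac1p\vol K\text{ and }(y,K^{v,l})\in J_{i-1}\}.
\end{align*}
These sets are closed, since $A$ and $\Omega$ are compact.

We claim that $\alpha$ pulls back to zero on the complement of $J_i$. Consider a map $z\mapsto(y_z,K_z)$ from a finite complex $Q$ into this complement. If $i=0$, the homotopy $y_z+t\,u(K_z)$ stays in $Y$, and for large $t$ it lies outside a ball containing $A$. The exterior of a ball has no cohomology in degrees $1,\dots,d-2$, so $\alpha$ vanishes on $Q$. If $i\ge1$, we apply Lemma \ref{lem:BU} with
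\[
\zeta(z,v)=\bigl(\vol K_z^{v,l}-\tfrac1p\vol K_z\bigr)_{l},\qquad
O=\{(z,v):\vol K_z^{v,1}>0,\ (y_z,K_z^{v,1})\notin J_{i-1}\}.
\]
The class $\alpha$ vanishes on $O$ by induction. The translates of $O$ cover the zeros of $\zeta$ because $(y_z,K_z)\notin J_i$. This proves the claim.

Since $\alpha(\gamma)\ne0$, for each $i$ some point $y$ in the support of $\gamma$ satisfies $(y,B)\in J_i$. Unwinding the definition gives a partition of $B$ into $p^i$ sectors whose rays all meet $A$.

It remains to show that these sectors are thin when $i$ is large. Consider one cut of a sector $K$. Let $\pi$ be the projection onto the subspace used, and let $\phi$ be the largest $(d-k-2)$-dimensional volume of a fiber of $\pi|_K$, attained over $x_0$. By convexity, the fiber over each point of $(x_0+\pi K)/2$ contains a copy of the largest fiber scaled by $1/2$. So $\vol K\ge2^{-d}\phi\vol(\pi K)$. Each piece has volume $\vol K/p$, so its projection has volume at least $2^{-d}\vol(\pi K)/p$. The projections of the pieces overlap only in null sets. Hence each of them has volume at most $(1-2^{-d}/p)\vol(\pi K)$. No cut increases any projection, and every coordinate subspace is used periodically. The lemma follows.
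\end{proof}

Fix $t>0$. For a sector $K$ and $x\in C_K$, put
\[
\Phi(K,x)=\vol\bigl(C_K\cap(x+tB)\bigr),\qquad \Phi^*(K)=\max_{x\in K}\Phi(K,x).
\]
Since $C_K+x'\subset C_K$ for $x'\in C_K$, we have
\begin{equation}\label{eq:mono}
\Phi(K,x+x')\ge\Phi(K,x)\qquad\text{for }x,x'\in C_K.
\end{equation}

\begin{lemma}[Thin sectors]\label{lem:thin}
For every $\varepsilon\in(0,1)$ there are $\eta>0$ and a continuous map $u:\cC\to\partial B$, with $u(K)\in K$, such that every $\eta$-thin sector satisfies
\[
\Phi(K,u(K))\ge(1-\varepsilon)^2\,\frac{\vol K}{\omega}\,\vol(S^j+tB).
\]
\end{lemma}

\begin{proof}
We first construct $u$ so that $\Phi(K,u(K))\ge(1-\varepsilon)\Phi^*(K)$ for all $K$. The functions $\Phi$ and $\Phi^*$ are continuous, and $\Phi(K,\cdot)^{1/d}$ is concave by the Brunn--Minkowski inequality. So the interior points $x$ of $K$ with $\Phi(K,x)>(1-\varepsilon)\Phi^*(K)$ form a nonempty convex set, and each such point keeps these properties for nearby sectors. A partition of unity on $\cC$ gives a continuous choice $x(K)$. If $K\ne B$, then $K$ lies in a half-space through the origin, so $x(K)\ne0$. We set $u(K)=x(K)/|x(K)|$ and use \eqref{eq:mono}. The sector $B$ is isolated in $\cC$, and $u(B)$ can be any unit vector.

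It now suffices to show that a sequence of $\eta_i$-thin sectors $K_i$ with $\eta_i\to0$ has a subsequence along which
\begin{equation}\label{eq:liminf}
\liminf\ \omega\,\Phi^*(K_i)/\vol K_i\ \ge\ \vol(S^j+tB).
\end{equation}
Let $\nu_i$ be the uniform distribution on $K_i$, and put
\[
\psi(\theta)=d\,\omega\int_0^\infty\mathbf 1\{\sigma^2-2\sigma\cos\theta+1\le t^2\}\,\sigma^{d-1}\,d\sigma .
\]
This function is continuous and nonincreasing on $[0,\pi]$. For a unit vector $b\in K_i$, polar coordinates give
\begin{equation}\label{eq:polar}
\frac{\omega\,\Phi(K_i,b)}{\vol K_i}=\int\psi(\angle(x,b))\,\nu_i(dx),\qquad \vol(S^j+tB)=\E\psi(\Theta).
\end{equation}
Here $\Theta$ is the angle between a uniform direction and $\R^{j+1}$. Its density on $[0,\pi/2]$ is proportional to $\sin^{k-1}\theta\cos^{j}\theta$.

Pass to a subsequence along which $K_i\to K_\infty$ in the Hausdorff metric and $\nu_i\to\nu$ weakly. All coordinate projections of $K_\infty$ of dimension $k+2$ are null, so $\dim K_\infty\le k+1$. Under each $\nu_i$, and hence under $\nu$, the radius $|x|$ has density $d\cdot\sigma^{d-1}$ on $[0,1]$ and is independent of the direction. By Theorem \ref{th:borell}, the support of $\nu$ is therefore $C\cap B$ for a closed convex cone $C$ of some dimension $1\le l\le k+1$. Moreover, $\nu$ has density $g^{d-l}$, with $g$ concave and homogeneous of degree one. We extend $g$ to $C$ by homogeneity and take its upper semicontinuous version.

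Let $b$ maximize $g$ among the unit vectors of $C$. For $x\in C$ and $\sigma>0$,
\[
g(b)+\sigma g(x)\le g(b+\sigma x)\le g(b)\,|b+\sigma x|.
\]
Letting $\sigma\to0$ gives $g(x)\le g(b)\langle x,b\rangle$. In particular, $\angle(x,b)<\pi/2$ for $\nu$-almost every $x$. If $l=1$, this angle is zero. If $l\ge2$, let $z$ range over the unit vectors orthogonal to $b$ in the span of $C$. The function $\sigma\mapsto g(b+\sigma z)$, $\sigma\ge0$, is concave where it is defined and is largest at $0$. Extended by zero outside $C$, it is nonincreasing. The density of $\angle(x,b)$ under $\nu$ is proportional to
\[
\sin^{l-2}\theta\,\cos^{d-l}\theta\int g(b+z\tan\theta)^{d-l}\,dz .
\]
Its ratio to the density of $\Theta$ is $\cot^{k+1-l}\theta$ times a nonincreasing function, and so is nonincreasing. In both cases, $\angle(x,b)$ is stochastically smaller than $\Theta$, and $\int\psi(\angle(x,b))\,d\nu\ge\E\psi(\Theta)$. Choose unit vectors $b_i\in K_i$ converging to $b$. Since $\nu(\{0\})=0$, weak convergence and \eqref{eq:polar} give \eqref{eq:liminf}.
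\end{proof}

\subsection{Bars and holes}

We return to $1\le k\le d-1$. In this subsection $X\subset M$ is any nonempty compact set, and $h=d_H(X,M)$. The filtration $X^r\cap M$ equals $M$ for $r>h$. In degree $k$ it thus has $\beta$ infinite bars, and its finite bars lie in $[0,h]$. Let $\Dgm^\circ(X)$ be the diagram formed by the finite bars. Let $r_*$ be the latest birth of an infinite bar, with $r_*=0$ if $\beta=0$. The first step in the next proof is the quadratic improvement of stability observed by \citet{ACD}.

\begin{lemma}[Splitting]\label{lem:split}
There is a constant $C$, depending only on $M$, such that for all sufficiently small $h$,
\[
d_B\bigl(\Dgm_{\rm noise}(X),\Dgm^\circ(X)\bigr)\le Ch^{5/4},\qquad
d_B\bigl(\Dgm(X),\Dgm(M)\cup\Dgm^\circ(X)\bigr)\le r_*+Ch^{5/4}.
\]
\end{lemma}

\begin{proof}
Let $z\in\R^D$ have a nearest point $y\in M$, and take $x\in X$ with $|x-y|\le h$. The vector $z-y$ is normal to $M$, so Theorem \ref{th:reach} gives
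\[
|z-x|^2\le|z-y|^2+h^2(1+|z-y|/\tau).
\]
The offsets of $X$ and $M$ are contractible at radii above the diameter of $M$. Hence their homology modules, indexed by the squared radius, are $Ch^2$-interleaved. By Theorem \ref{th:stab} and the form of $\Dgm(M)$, the bars of $\Dgm(X)$ fall into three groups:
\begin{itemize}
\item the noise bars, which satisfy $s^2-r^2\le Ch^2$;
\item exactly $\beta$ bars born before $Ch$, whose deaths are within $Ch^2$ of the deaths of the bars of $\Dgm(M)$ born at $0$;
\item bars born after $\tau/4$, which are within bottleneck distance $Ch^2$ of the rest of $\Dgm(M)$.
\end{itemize}

Put $T=h^{3/4}$ and $\delta=2T^2/\tau$. If $|z-x|<r\le T$ with $x\in X$, then the projection of $z$ onto $M$ is at distance less than $r+\delta$ from $x$. So is the whole segment from $z$ to its projection. Thus inclusion and projection give a $\delta$-interleaving of $H_k(X^r\cap M)$ and $H_k(X^r)$, once both modules are replaced by zero for $r\ge T$.

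Each truncated module has exactly $\beta$ bars of length at least $T/2$, and its other bars have length at most $Ch$. A matching of cost $O(\delta)$ must pair the long bars with each other. So the bars of the second group are born by $r_*+O(\delta)$, and the truncated noise is within $O(\delta)$ of $\Dgm^\circ(X)$. Truncation affects only noise bars of length at most $Ch^2/T=Ch^{5/4}$. Both bounds follow.
\end{proof}

Let $V_s=\{z\in M:\dist(z,X)\ge s\rho\}$, and define $\cN^\circ$ like $\cN$, but using $\Dgm^\circ(X)$. For $0<r<s$, let $I(r,s)$ be the image of
\[
H_{k+1}(M,M\setminus V_r)\longrightarrow H_{k+1}(M,M\setminus V_s).
\]
The classes in $H_k(M\setminus V_r)$ that die in $M$ form the image of the boundary map $\partial$ of the pair. Hence $\cN^\circ(0,r,s)=\dim\partial I(r,s)$. The kernel of $\partial$ on $H_{k+1}(M,M\setminus V_s)$ is the image of $H_{k+1}(M)$, which lies in $I(r,s)$ and does not depend on $r$. Therefore, for $0<q<r<s$,
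\begin{equation}\label{eq:NI}
\begin{gathered}
\cN^\circ(q,r,s)=\dim I(r,s)-\dim I(q,s),\\
0\le\dim I(r,s)-\cN^\circ(0,r,s)\le\dim H_{k+1}(M).
\end{gathered}
\end{equation}

For $o\in M$, let $\varphi_o(z)$ be the orthogonal projection of $(z-o)/\rho$ onto $T_oM\cong\R^d$. For fixed $R$ and large $m$, this is a chart from a neighborhood of $o$ onto $RB$, and its domain contains every point of $M$ within $R\rho/2$ of $o$. Uniformly in $o$, it multiplies distances by $(1+o(1))\rho^{-1}$ and volumes by $(1+o(1))\rho^{-d}$.

Suppose that $V_q$ is a finite disjoint union of compact pieces $\Gamma$. By excision, $I(r,s)$ and $I(q,s)$ are direct sums of spaces $I_\Gamma(r,s)\supset I_\Gamma(q,s)$. For a piece in the interior of a chart, write $A_t=\varphi_o(\Gamma\cap V_t)$. Then
\begin{equation}\label{eq:local}
I_\Gamma(t,s)\cong\operatorname{im}\bigl(H_k(\R^d\setminus A_t)\to H_k(\R^d\setminus A_s)\bigr),\qquad t\in\{q,r\}.
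\end{equation}

Fix a $\rho$-net of $M$ with $O(\rho^{-d})$ points. Given $R$ and $\delta$, fix a grid of cubes of diameter $\delta$ in $\R^d$. A net point $o$ is a \emph{$w$-void} of $X$ if some union of grid cubes in $RB$, of volume at least $w\omega$, has a preimage under $\varphi_o$ that misses $X$.

\begin{lemma}[Bars force holes]\label{lem:upper}
Let $0<q<r<s$ and $\varepsilon>0$. There are $R$, $\delta$ and $C$ such that, for large $m$, every $X$ with no $2$-void satisfies $h\le2\rho$, $r_*\le q\rho$, and
\[
\cN^\circ(q,r,s)\le C\,\#\{(W(r,s)-\varepsilon)\text{-voids}\},\qquad
\cN^\circ(0,r,s)\le C\,\#\{(\Wb(r,s)-\varepsilon)\text{-voids}\}.
\]
\end{lemma}

\begin{proof}
Let $\ell=2s+3$, choose an integer $J$ with $J(q/2)^d\ge2$, and put $R=20\ell J$. We take $\delta<\min(1,q,s-r)/4$, and will reduce it further below. We use the following observation repeatedly. If $2\delta<t\le\ell$ and $A\subset\varphi_o(V_t)\cap\frac R2B$, then
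\begin{equation}\label{eq:void}
o\text{ is a $w$-void for }w=\vol(A+(t-2\delta)B)/\omega .
\end{equation}
Indeed, the cubes that meet $A+(t-2\delta)B$ lie in $A+(t-\delta)B$, whose preimage misses $X$. Taking $t=2$ and $A$ a single point shows that $V_2$ is empty. So $h\le2\rho$.

Divide $V_q$ into clusters by joining points at distance at most $\ell\rho$. Suppose that the cluster of a point $z$ reaches farther than $2\ell J\rho$ from $z$. Then it contains points $z_0,\dots,z_{J-1}$ with $|z_i-z|/\rho\in[2\ell i,2\ell i+\ell]$. These points are at least $\ell\rho$ apart, so \eqref{eq:void} with $t=q$ produces a $2$-void, a contradiction. Thus each cluster $\Gamma$ is mapped into $3\ell JB$ by the chart of a net point $o$ within $\rho$ of it. Different clusters receive different net points.

The map $H_k(M)\to H_k(M,M\setminus\Gamma)$ factors through the homology of $M$ relative to the complement of a closed coordinate ball. This group vanishes because $k<d$. Hence $H_k(M)\to H_k(M,M\setminus V_q)$ is zero, $H_k(M\setminus V_q)\to H_k(M)$ is onto, and $r_*\le q\rho$.

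Fix a cluster $\Gamma$. The distance to $X$ is one-Lipschitz, so $A_r\supset A_s+\delta B$. The map in \eqref{eq:local} with $t=r$ thus factors through the homology of the complement of a union of grid cubes in $RB$. There are finitely many such unions, so $\dim I_\Gamma(r,s)\le C$. By \eqref{eq:NI}, it remains to show that each contributing cluster gives a void of the stated size.

Suppose that some $k$-cycle $\gamma$ in $\R^d\setminus A_r$ links $A_s$. Let $F=\{x:\dist(x,A_s)\ge s-\delta\}$. We claim that every $z\notin A_r$ is at distance less than $r+\delta$ from $F$. If $z\notin F$, its preimage is too close to $\Gamma$ to lie in another cluster. It is therefore within $r\rho$ of a point of $X$, and the image of that point lies in $F$. This proves the claim.

Cover the support of $\gamma$ by finitely many open balls of radius $r+\delta$ with centers $x_i\in F$. Let $\chi_i$ be a subordinate partition of unity, and set $\bar z=\sum_i\chi_i(z)x_i$. For every $y\in\R^d$,
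\[
\sum_i\chi_i(z)|x_i-y|^2=\sum_i\chi_i(z)|x_i-\bar z|^2+|\bar z-y|^2 .
\]
The left side is less than $(r+\delta)^2$ at $y=z$, and hence on the whole segment from $z$ to $\bar z$. It is at least $(s-\delta)^2$ for $y\in A_s$. So the segment avoids $A_s$, and
\[
\dist(\bar z,A_s)^2\ge(s-\delta)^2-(r+\delta)^2=:a_\delta^2 .
\]
The image of $\gamma$ under $z\mapsto\bar z$ therefore links $A_s$ at distance at least $a_\delta$. Theorem \ref{th:tube}, whose proof uses only the previous subsection, gives
\[
\vol(A_s+(s-2\delta)B)\ge\vol(a_\delta S^j+(s-2\delta)B)\ge(W(r,s)-\varepsilon)\,\omega
\]
for small $\delta$. By \eqref{eq:void}, $o$ is a $(W(r,s)-\varepsilon)$-void.

The kernel of \eqref{eq:infty} for $A=A_s$ lies in $I_\Gamma(q,s)$. So a linking cycle $\gamma$ exists whenever $I_\Gamma(r,s)\ne I_\Gamma(q,s)$, which proves the first bound. For $k\le d-2$, it exists whenever $I_\Gamma(r,s)\ne0$, which proves the second. For $k=d-1$, the condition $I_\Gamma(r,s)\ne0$ implies that $A_s$ is nonempty, and \eqref{eq:void} gives an $(s-2\delta)^d$-void.
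\end{proof}

Let $H\subset\R^d$ be compact, and use charts with $H\subset\frac R8B$. We say that $X$ has an \emph{$(H,\delta)$-hole} at $o$ if $\varphi_o(X)$ misses the interior of $H$ and comes within $\delta$ of every point of $\partial H$.

\begin{lemma}[Holes create bars]\label{lem:lower}
Let $0<q<r'<r<s<s'$, let $0<\delta<\min(q,r-r')/2$, and let $m$ be large. If $X$ has $(H(r',s'),\delta)$-holes in $L$ disjoint charts, then $\cN^\circ(q,r,s)\ge L$. If $k=d-1$ and $X$ has $(s'B,\delta)$-holes in $L$ disjoint charts, then $\cN^\circ(0,r,s)\ge L-1$.
\end{lemma}

\begin{proof}
In both cases the preimage of $\partial H$ misses $V_q$. So each hole cuts off a compact piece $\Gamma=V_q\cap\varphi_o^{-1}(H)$ of $V_q$, and the remainder of $V_q$ is compact. We use \eqref{eq:NI} and \eqref{eq:local}.

Let $H=H(r',s')$ and $a=\sqrt{s'^2-r'^2}$. The sphere $aS^j$ is at distance at least $s'$ from $\varphi_o(X)$, so it lies in $A_s$. A point $z$ of its convex hull is the mean of a random point $y\in aS^j$. For $x\in\varphi_o(X)$,
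\[
|x-z|^2=\E|x-y|^2-(a^2-|z|^2)\ge r'^2 .
\]
So the flat disc bounded by $aS^j$ lies in $A_q$. Every class in $I_\Gamma(q,s)$ thus has linking number zero with $aS^j$. (For $j=0$, the linking number is the difference of the winding numbers about the two points.)

The axis $\{0\}\times\R^k$ meets $H$ in a disc of radius $r'$ whose boundary lies in $\partial H$. Each point of this disc is within $r'+\delta$ of $\varphi_o(X)$, so the axis misses $A_r$. Let $b\in S^j$, and consider the half-ball $\{x\in\R_+b\times\R^k:|x|\le3s'\}$. Its boundary is a $k$-cycle that misses $A_r$, because $A_r\subset H\subset2s'B$. The half-ball meets $aS^j$ transversally in the single point $ab$, so this cycle has linking number $\pm1$. Hence $I_\Gamma(r,s)\ne I_\Gamma(q,s)$, which proves the first assertion.

If $k=d-1$ and $H=s'B$, then $0\in A_s$, and a large sphere gives a nonzero class in $I_\Gamma(r,s)$. Since $\dim H_d(M)\le1$, the second assertion follows.
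\end{proof}

\subsection{Holes in a random sample}

\begin{lemma}\label{lem:prob}
Let $X=X_m$.
\begin{itemize}
\item[(i)] For fixed $R$, $\delta$ and $w$, the expected number of $w$-voids is at most $m^{1-w+o(1)}$.
\item[(ii)] Let $H$ be compact, let $\vol H/\omega<w<1$, and let $\delta>0$. There are $L=m^{1-o(1)}$ disjoint charts with the following properties. The events $E_l$ that the sample misses the interior of $H$ in the $l$th chart have probability at least $m^{-w}$, and their pairwise covariances are nonpositive. With high probability, at least $Lm^{-w}/2$ of the charts contain an $(H,\delta)$-hole.
\item[(iii)] The ratio $h/\rho$ tends to $1$ in probability and is bounded in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) There are $O(m)$ net points and a bounded number of unions of cubes. A union of volume at least $w\omega$ has a preimage of mass at least $(w-o(1))\log m/m$. The sample misses it with probability at most $m^{-w+o(1)}$.

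(ii) Place $L\asymp\rho^{-d}$ disjoint charts in a fixed open set on which $f$ is sufficiently close to $f_0$. The masses $p_l$ of the preimages of the interior of $H$ are then at most $w'\log m/m$, for some $w'<w$. So $\PP(E_l)=(1-p_l)^m\ge m^{-w}$ for large $m$. For $l\ne l'$,
\[
\PP(E_l\cap E_{l'})=(1-p_l-p_{l'})^m\le\PP(E_l)\PP(E_{l'}).
\]
By Chebyshev's inequality, the number of events $E_l$ that occur is $(1+o_P(1))\sum_l\PP(E_l)$.

Cover $\partial H$ by finitely many open balls of radius $\delta/2$ centered on $\partial H$. The part of each ball outside $H$ has positive volume. Given $E_l$, the probability that the sample misses one of these parts is therefore at most $m^{-c}$, for some $c>0$. If it misses none, the chart contains an $(H,\delta)$-hole. Markov's inequality completes the proof of (ii).

(iii) For $\varepsilon>0$, a point of $V_{1+\varepsilon}$ gives a $w$-void with $w>1$, as in \eqref{eq:void}. So (i) shows that $h\le(1+\varepsilon)\rho$ with high probability. The lower bound follows from (ii) with $H=(1-\varepsilon)B$. Finally, for $1\le x\le\operatorname{diam}(M)/\rho$, we can cover $M$ by $O(m)$ balls of radius $x\rho/2$, each of mass at least $c(x\rho)^d$. Hence $\PP(h>x\rho)\le Cm^{1-c'x^d}$, which gives the bound in $L^2$.
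\end{proof}

\section{Main Proofs}\label{app:main}

\begin{proof}[Proof of Theorem \ref{th:tube} (Tube Inequality)]
By scaling we may take $a=1$. Let $\gamma$ be the linking cycle.

Suppose that $k=d-1$. A class in $H_{d-1}(\R^d\setminus A)$ is determined by its winding numbers about the points of $A$ \citep[Lemma 3.27]{Hatcher}. Since $\gamma$ is not homologous to a multiple of a large sphere, two points of $A$ have different winding numbers. The segment between them meets the support of $\gamma$, so its length is at least $2$. The volume of a union of two balls of radius $t$ is nondecreasing in the distance between their centers. This proves the inequality.

Suppose next that $k\le d-2$ and that the field has characteristic $p$. Homology over this field is obtained from homology over $\F_p$ by extension of scalars. So the support of $\gamma$ carries a linking cycle over $\F_p$. Take $u$ and $\eta$ from Lemma \ref{lem:thin}, and then $y$ and the partition from Lemma \ref{lem:part}. For each sector $K$ of the partition, $A$ contains a point $y+\sigma_Ku(K)$, and $\sigma_K\ge1$ because $\dist(y,A)\ge1$. The cones $y+C_K$ have disjoint interiors. By \eqref{eq:mono},
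\[
\vol(A+tB)\ge\sum_K\Phi(K,\sigma_Ku(K))\ge\sum_K\Phi(K,u(K))\ge(1-\varepsilon)^2\vol(S^j+tB).
\]
Now let $\varepsilon\to0$.

In characteristic zero, we may similarly assume that $\gamma$ has integer coefficients. Choose a finite union of cubes $A'$ with $A\subset A'\subset A+\delta B$. Then $\gamma$ has infinite order in the finitely generated group $H_k(\R^d\setminus A';\mathbb Z)$, so it links $A'$ over $\F_p$ for some prime $p$. Hence
\[
\vol(A+tB)\ge\vol(A'+(t-\delta)B)\ge\vol((1-\delta)S^j+(t-\delta)B),
\]
and we let $\delta\to0$.
\end{proof}

By Lemma \ref{lem:prob}(i), the sample has no $2$-void with high probability. Since $q$ is arbitrary in Lemma \ref{lem:upper}, we have $r_*=o_P(\rho)$. Lemma \ref{lem:split} then gives
\begin{equation}\label{eq:reduce}
\begin{gathered}
d_B\bigl(\Dgm_{\rm noise}(X_m),\Dgm^\circ(X_m)\bigr)=o_P(\rho),\\
d_B\bigl(\Dgm(X_m),\Dgm(M)\cup\Dgm^\circ(X_m)\bigr)=o_P(\rho).
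\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:count} (Number of Bars)]
Consider first $\cN^\circ$. The upper bounds follow from Lemma \ref{lem:upper}, Lemma \ref{lem:prob}(i) and Markov's inequality. The lower bounds need a proof only when the exponent is positive. They follow from Lemma \ref{lem:lower} and Lemma \ref{lem:prob}(ii), with $(r',s')$ close to $(r,s)$ and $w$ close to $\vol H/\omega$. For $k\le d-2$ we also use $\cN^\circ(0,r,s)\ge\cN^\circ(q,r,s)$.

By \eqref{eq:reduce}, for every small $\eta>0$, with high probability
\[
\cN^\circ(q+\eta,r-\eta,s+\eta)\le\cN(q,r,s)\le\cN^\circ(q-\eta,r+\eta,s-\eta).
\]
The same holds with $0$ as the first argument of all three terms. The theorem follows from the continuity of $W$ and $\Wb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape} (Limit Shape)]
By \eqref{eq:reduce} we may work with $\rho^{-1}\Dgm^\circ(X_m)$, which lies in the triangle $\{0\le r\le s\le2\}$ with high probability. Let $(r_0,s_0)$ be a point of this triangle outside $\cS\cup\Delta$. Either $r_0>0$ and $W(r_0,s_0)>1$, or $r_0=0$ and $\Wb(0,s_0)>1$. In both cases the point has a relative neighborhood in which the number of bars is bounded by a count with a negative exponent. The points of the triangle at distance at least $\varepsilon$ from $\cS\cup\Delta$ form a compact set. With high probability this set therefore contains no bar.

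Conversely, let $0<r<s$ with $W(r,s)<1$, and let $\eta>0$ be small. The exponent of $\cN^\circ(r-\eta,r,s)$ is positive and exceeds that of $\cN^\circ(r-\eta,r,s+\eta)$. So with high probability there is a bar in $[r-\eta,r)\times[s,s+\eta)$. In the same way, if $s>0$ and $\Wb(0,s)<1$, there is a bar in $[0,\eta)\times[s,s+\eta)$. The points $(r,s)$ and $(0,s)$ just considered are dense in the compact set $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test} (Detection Boundary)]
Suppose that $W(r,s)>1$. Choose $0<q_1<q$, $r<r_1<s_1<s$ and $\varepsilon>0$ such that $w=\min(2,W(r_1,s_1)-\varepsilon)>1$. Take $R$ and $\delta$ from Lemma \ref{lem:upper} for these parameters, and reject when the sample has a $w$-void. The type I error tends to zero by Lemma \ref{lem:prob}(i).

Let $K\in\mathcal K_m$, with $m$ large. If $K$ has no $2$-void, then $d_H(K,M)\le2\rho$, and Lemma \ref{lem:split} gives $\cN^\circ(q_1,r_1,s_1)\ge1$ for $K$. By Lemma \ref{lem:upper}, $K$ therefore has a $w$-void in either case. So does every subset of $K$, and the type II error is zero.

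Suppose that $W(r,s)<1$. We hide a hole at a random location, a device used for homology inference by \citet{BRSW}. Choose $q<q_1<r'<r_1<r$ and $s<s_1<s'$ with $W(r',s')<w<1$. Apply Lemma \ref{lem:prob}(ii) to $H=H(r',s')$, and let $K_l$ be $M$ with the preimage of the interior of $H$ in the $l$th chart removed. Then $d_H(K_l,M)=O(\rho)$. Lemma \ref{lem:lower}, applied with $(q_1,r_1,s_1)$, and Lemma \ref{lem:split} show that $K_l\in\mathcal K_m$ for large $m$.

The uniform mixture of the laws $P(\cdot\mid K_l)^{\otimes m}$ has density $L^{-1}\sum_l\mathbf 1_{E_l}/\PP(E_l)$ with respect to $P^{\otimes m}$. This density has mean one and variance at most $m^w/L\to0$. So the total variation distance between the mixture and $P^{\otimes m}$ tends to zero, and the sum of the two errors of any test is at least $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:land} (Sharp Convergence)]
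We first verify \eqref{eq:kappa}. The volume of $aS^j+sB$ is nondecreasing in $a$ and in $s$. Hence $\Wb(t-u,t+u)\ge\Wb(0,2u)$ for $t\ge u$, with equality at $t=u$, and $\max\Lambda=\frac12\Wb(0,1)^{-1/d}$. This equals $1/2$ for $k=d-1$. For $k\le d-2$, the set $H(0,1)$ has radial function $2\cos\theta$, where $\theta$ is the angle to $\R^{j+1}$. With $\Theta$ as in \eqref{eq:polar},
\[
W(0,1)=2^d\,\E\cos^d\Theta=2^d\,\frac{\Gamma(d-\frac k2)\,\Gamma(\frac d2)}{\Gamma(d)\,\Gamma(\frac{d-k}2)} .
\]

Let $\lambda^\circ$ be the landscape of $\Dgm^\circ(X_m)$. We claim that
\begin{equation}\label{eq:noiseland}
\sup_{i\ge1,\ t\ge0}\bigl|\rho^{-1}\lambda^\circ(i,t\rho)-c_i\Lambda(t/c_i)\bigr|\to0\quad\text{in probability}.
\end{equation}
Fix $t>0$ and $\theta\in[0,1)$, and put $i=\lceil m^\theta\rceil$ and $c=(1-\theta)^{1/d}$. For $0<u<t$, we have $\lambda^\circ(i,t\rho)\ge u\rho$ if $\cN^\circ(0,t-u,t+u)\ge i$, and $\lambda^\circ(i,t\rho)\le u\rho$ otherwise. The exponent of this count is $1-\Wb(t-u,t+u)$. By homogeneity and strict monotonicity, it exceeds $\theta$ for $u<c\Lambda(t/c)$ and is less than $\theta$ for $u>c\Lambda(t/c)$. Since also $0\le\lambda^\circ(i,t\rho)\le t\rho$, we get $\rho^{-1}\lambda^\circ(i,t\rho)\to c\Lambda(t/c)$ in probability.

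The rescaled landscapes are one-Lipschitz in $t$ and nonincreasing in $i$. With high probability they vanish for $t\ge2$. The limit is uniformly continuous in $(\theta,t)$, and tends to zero uniformly as $\theta\to1$. Convergence on a finite grid of values of $(\theta,t)$ therefore gives \eqref{eq:noiseland}.

Suppose that $h<\tau/4$. For $t\le h$, the bars of $\Dgm(M)$ contribute exactly $\beta$ values equal to $t$, and those of $\Dgm^\circ(X_m)$ contribute values at most $t$. For $t>h$, the latter contribute nothing. So the landscape of $\Dgm(M)\cup\Dgm^\circ(X_m)$ is
\[
\lambda_M(i,t)+\mathbf 1\{i>\beta\}\,\lambda^\circ(i-\beta,t).
\]
Since $c_{i-\beta}-c_i\to0$ uniformly in $i>\beta$, equations \eqref{eq:reduce} and \eqref{eq:noiseland} give $\|\lambda_{X_m}-\lambda_M-\cB_m\|=o_P(\rho)$.

The bars of $\Dgm^\circ(X_m)$ are at distance at least $\tau-h$ from those of $\Dgm(M)$, so an optimal matching sends them to the diagonal. Thus
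\[
d_B\bigl(\Dgm(M)\cup\Dgm^\circ(X_m),\Dgm(M)\bigr)=\|\lambda^\circ\|=(\kappa+o_P(1))\rho .
\]
Together with \eqref{eq:reduce}, this proves both assertions in probability. By Theorem \ref{th:stab}, both errors are at most $h+\rho$. Lemma \ref{lem:prob}(iii) then gives convergence in mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bias} (Bias of Subsampling)]
By Theorem \ref{th:stab} and Lemma \ref{lem:prob}(iii), $\E\|\lambda-\lambda_M\|=O(\rho_N)$. This is $o(\rho_m)$ because $N/m\to\infty$. Unconditionally, each subsample has the law of $X_m$. So Theorem \ref{th:land} gives
\begin{equation}\label{eq:each}
\E\|\lambda_l-\lambda-\cB_m\|=o(\rho),
\end{equation}
with the same bound for every $l$. By Jensen's inequality and the triangle inequality, \eqref{eq:each} also holds with $\mu$ or $\overline\lambda_n$ in place of $\lambda_l$. Since $\|\cB_m\|=c_{\beta+1}\kappa\rho$ and $c_{\beta+1}\to1$, this proves (i).

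Lemma \ref{lem:prob}(iii), applied to the subsample and to the dataset, gives $\widehat\rho/\rho\to1$ in probability. This proves (iii). It also shows that $\overline\lambda_n(i,2\widehat\rho)=2\widehat\rho\,\mathbf 1\{i\le\beta\}+o_P(\rho)$ uniformly in $i$, so $\widehat\beta=\beta$ with high probability. Since $\Lambda$ is Lipschitz with compact support, $\|\widehat\cB-\cB_m\|=o_P(\rho)$. This proves (ii).

The bootstrap band is centered at $\overline\lambda_n(i,\cdot)$. Its half-width is the conditional $(1-\alpha)$-quantile of
\[
\sup_t\Bigl|\frac1n\sum_{l=1}^n\xi_l\bigl(\lambda_l(i,t)-\overline\lambda_n(i,t)\bigr)\Bigr|,
\]
where the $\xi_l$ are independent standard normal variables. By Markov's inequality, the half-width is at most $(\alpha n)^{-1}\sum_l\|\lambda_l-\overline\lambda_n\|$, which is $o_P(\rho)$ by \eqref{eq:each}. For fixed $i>\beta$, however, $\sup_t|\overline\lambda_n(i,t)-\lambda(i,t)|=(\kappa+o_P(1))\rho$. This proves (iv).
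\end{proof}

\end{document}
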